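\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Dom}{\operatorname{Dom}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof of strong convergence for 2D NS time schemes]
{A short proof of strong $L^2$ convergence of time schemes\\ for the stochastic 2D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the mean square convergence theorems of Bessaih and Millet for the fully implicit Euler, semi-implicit Euler and splitting discretizations of the stochastic 2D Navier-Stokes equations on the torus. One argument covers the three schemes, and no constant has to be tracked. It rests on an estimate of the nonlinear term whose Gronwall coefficient grows more slowly than the dissipation. The rates also improve: for a bounded diffusion coefficient, the mean square error after $N$ steps is $O(N^{-\gamma})$ for every $\gamma<1$, whatever the viscosity.
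\end{abstract}

\maketitle

\section{Introduction}

The velocity $u$ and the pressure $\pi$ of a randomly forced incompressible fluid with viscosity $\nu>0$ satisfy
\begin{equation}\label{NS}
du+\big[-\nu\Delta u+(u\cdot\nabla)u+\nabla\pi\big]dt=G(u)\,dW,\qquad \operatorname{div}u=0 .
\end{equation}
We consider \eqref{NS} on $(0,T)\times D$, where $D=[0,L]^2$, with periodic boundary conditions. The initial velocity $u_0$ has a square integrable gradient, $W$ is a Wiener process and $G$ is globally Lipschitz. We study the error made when time is discretized with $N$ equal steps.

Because of the convection term, the error satisfies a Gronwall inequality with a random, unbounded coefficient. J.~Printems \cite{Pri} dealt with this kind of difficulty by measuring rates in probability. For \eqref{NS}, such rates were obtained by E.~Carelli and A.~Prohl \cite{CP} and by D.~Breit and A.~Dodgson \cite{BD} for Euler schemes, and by H.~Bessaih, Z.~Brze\'zniak and A.~Millet \cite{BBM} for a splitting scheme.

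Rates in $L^2(\Omega)$ are due to H.~Bessaih and A.~Millet \cite{BM}. If $G$ has linear growth, they bound the mean square error by a negative power of $\ln N$. If the noise is additive, they obtain $N^{-\gamma}$ for the Euler schemes, with some $\gamma<\frac12$ depending on $\nu$, $T$ and $G$, and $e^{-c\sqrt{\ln N}}$ for the splitting scheme. In \cite{BM2} they gave a shorter, pathwise argument which reaches every $\gamma<1$. It concerns the fully implicit scheme and an additive noise which is small in terms of $\nu$ and $T$, so it does not recover the theorems of \cite{BM}. N.~Glatt-Holtz and C.~Mondaini \cite{GM} proved refined error bounds for a semi-implicit scheme with additive noise. For multiplicative noise, X.~Feng and L.~Vo \cite{FV} combine exponential moments with a discrete stochastic Gronwall inequality; we have not been able to consult that preprint, and claim no priority over it.

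The goal of this paper is a simple proof of all four convergence theorems of \cite{BM}, namely Theorems 3.6, 3.9, 4.4 and 4.6 of the arXiv version. We assume nothing more than they do. For each of the three schemes we show that the mean square error is at most
\begin{itemize}
\item $C(\ln N)^{-\frac32(p-1)}$, if $G$ has linear growth and $\EE|\nabla u_0|_{\LL^2}^{2p}<\infty$ with $p\ge4$;
\item $C_\gamma N^{-\gamma}$ for every $\gamma<1$, if $G$ is bounded and $u_0$ is deterministic.
\end{itemize}

Here is the idea. In the Euler estimates of \cite{BM,BM2}, the Gronwall coefficient is a multiple of $|\nabla u|_{\LL^2}^2$. This is exactly the size for which only small exponential moments are available. Constants must therefore be optimized throughout, and the result depends on $\nu$. But the energy identity also controls $Z=\int_0^T|\Delta u|_{\LL^2}^2ds$, and an error $e$ satisfies
\[
\Big|\int_D (e\cdot\nabla)u\cdot e\,dx\Big|\le \frac\nu6|\nabla e|_{\LL^2}^2+C\,|\Delta u|_{\LL^2}^{4/3}\,|e|_{\LL^2}^2 .
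\]
The Gronwall factor becomes $\exp(CZ^{2/3})$. Since $\frac23<1$, any exponential moment of $Z$ controls it, and the value of $C$ is irrelevant.

Three further choices keep the proof short. First, the schemes are all written as one recursion. Second, a product of weights and a stopping time replace the nested localization sets and the maximal estimates of the stochastic terms in the error equation. Third, time regularity is needed only on average, so It\^o's formula replaces the semigroup estimates used in \cite{BM,BM2}. Apart from standard inequalities and stochastic calculus, we quote only the existence of the solution and of the schemes. Every moment estimate is proved here.

These devices have precedents. M.~Hairer and J.~Mattingly \cite{HM} used a subquadratic bound of the same kind, together with exponential moments, for the linearized flow. Exponential weights appear in the work of B.~Schmalfuss \cite{Sch}. Our stopping argument is that of E.~Lenglart \cite{Len}, and the resulting estimate is a relative of the discrete stochastic Gronwall lemma of R.~Kruse and M.~Scheutzow \cite{KS}. Averaged time increments are estimated by It\^o's formula in \cite{CM}. The final splitting of $\Omega$ along an event defined by $u$ alone is taken from \cite{BM}.

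Section \ref{s2} contains the assumptions and the a priori estimates. The convergence proof is given in Section \ref{s3} for the Euler schemes, and is applied to the splitting scheme in Section \ref{s4}. Two elementary lemmas are proved in Section \ref{s5}. The letter $C$ stands for constants which may depend on the data but never on $N$ or $k$.

\section{Notations and preliminary results}\label{s2}

Let $H$ be the space of periodic, divergence free fields in $\LL^2=L^2(D)^2$ with mean zero. Its inner product and norm are $(\cdot,\cdot)$ and $|\cdot|$. Let $V$ be the subspace of fields with periodic $H^1$ regularity, with inner product $(u,v)_V=(\nabla u,\nabla v)$ and norm $\|u\|=|\nabla u|$. By the Poincar\'e inequality this norm is equivalent to the usual Sobolev norm. Let $A=-\Delta$ be the Stokes operator. For $u,v,w\in V$ put
\[
\langle B(u,v),w\rangle=b(u,v,w)=\int_D(u\cdot\nabla)v\cdot w\,dx,\qquad F(u)=\nu Au+B(u,u).
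\]
We use the following classical facts \cite{Tem}, valid for $v,w,e\in V$ and $u\in\Dom(A)$:
\begin{gather}
b(w,v,e)=-b(w,e,v),\qquad (B(u,u),Au)=0,\label{anti}\\
|v|_{\LL^4}^2\le C|v|\,\|v\|,\qquad |\nabla u|_{\LL^4}\le C|Au|.\label{Lady}
\end{gather}
In particular $|F(u)|\le C(1+\|u\|)|Au|$. The H\"older inequality, \eqref{Lady} and the Young inequality with exponents $4$ and $\frac43$ give the estimate on which the paper rests:
\begin{equation}\label{key}
|b(v,u,e)|\le C|v|\,|Au|\,|e|^{\frac12}\|e\|^{\frac12}\le\frac\nu6\|e\|^2+C|Au|^{\frac43}\big(|v|^2+|e|^2\big).
\end{equation}

Let $W$ be a cylindrical Wiener process on a separable Hilbert space $K$, defined on $(\Omega,\cF,(\cF_t),\PP)$ with the usual conditions. We write $|\cdot|_\HS$ and $\|\cdot\|_\HS$ for the Hilbert-Schmidt norms of operators from $K$ to $H$ and from $K$ to $V$. For all $u,v\in V$ we assume:

\smallskip
\noindent{\bf Condition (G1)} \ $|G(u)|_\HS^2\le K_0+K_1|u|^2$ \ and \ $|G(u)-G(v)|_\HS^2\le L_1|u-v|^2$.

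\smallskip
\noindent{\bf Condition (G2)} \ $\|G(u)\|_\HS^2\le K_0+K_1\|u\|^2$ \ and \ $\|G(u)-G(v)\|_\HS^2\le L_1\|u-v\|^2$.

\smallskip
\noindent These are the conditions of \cite{BM}; there (G2) is stated on $\Dom(A)$, and it extends to $V$ by density. Throughout, $u_0$ is $V$-valued and $\cF_0$-measurable, and
\[
\EE\|u_0\|^{2p}<\infty\quad\text{for some real } p\ge4,\qquad \beta:=1-\tfrac1p .
\]
For a real random variable $X$ we write $[X]_r=(\EE|X|^r)^{1/r}$.

Under these assumptions there is a unique adapted process $u$ with paths in $C([0,T];V)\cap L^2(0,T;\Dom(A))$ such that
\[
du=-F(u)\,dt+G(u)\,dW,\qquad u(0)=u_0;
\]
see \cite[Theorem 4.1]{BBM}. We also use It\^o's formula for the square of the norm \cite{KR}. If $dx=f\,dt+g\,dW$, where $x,f,g$ are adapted, the initial value is in $V$, and $|Ax|$, $|f|$, $\|g\|_\HS$ are a.s.\ square integrable in time, then
\begin{equation}\label{Ito}
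d\|x\|^2=\big[2(f,Ax)+\|g\|_\HS^2\big]dt+2(x,g\,dW)_V .
\end{equation}

All the moments we need, for $u$ and for the schemes, come from the next lemma. It is proved in Section \ref{A1}.

\begin{lemma}\label{energy}
Let $\cH$ be $H$ or $V$. Let $x$ be an adapted c\`adl\`ag $\cH$-valued process and $\Phi\ge0$ a nondecreasing process. Let $g$ be progressively measurable, with Hilbert-Schmidt norm satisfying $|g(t)|^2_{{\mathcal L}_2(K,\cH)}\le C(1+\sup_{s\le t}|x(s)|_\cH^2)$. Suppose that for $t\in[0,T]$
\begin{equation}\label{en}
|x(t)|_\cH^2+\Phi(t)\le|u_0|_\cH^2+\int_0^t|g|^2_{{\mathcal L}_2(K,\cH)}ds+2\int_0^t(x,g\,dW)_\cH .
\end{equation}
Then $\big[\sup_{t\le T}|x(t)|_\cH^2+\Phi(T)\big]_p\le C$.
\end{lemma}

\begin{lemma}\label{mom}
Let $Z=\int_0^T|Au|^2ds$. Then $\big[\sup_{t\le T}\|u(t)\|^2+Z\big]_p\le C$. If $K_1=0$ and $u_0$ is deterministic, then $\EE e^{\alpha Z}<\infty$ for some $\alpha>0$.
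\end{lemma}

\begin{proof}
By \eqref{Ito} and \eqref{anti},
\[
\|u(t)\|^2+2\nu\int_0^t|Au|^2ds=\|u_0\|^2+\int_0^t\|G(u)\|_\HS^2ds+M_t,
\]
where $M_t=2\int_0^t(u,G(u)dW)_V$. Lemma \ref{energy} gives the first claim. If $K_1=0$, then $\langle M\rangle_T\le4K_0\int_0^T\|u\|^2ds\le C_0Z$ for some $C_0>0$. With $\theta=2\nu/C_0$ we get
\[
\theta\nu Z\le\theta\big(\|u_0\|^2+K_0T\big)+\theta M_T-\tfrac{\theta^2}2\langle M\rangle_T .
\]
Since $\EE\exp(\theta M_T-\frac{\theta^2}2\langle M\rangle_T)\le1$, we may take $\alpha=\theta\nu$.
\end{proof}

Fix $N\ge2$ and let $h=T/N$, $t_k=kh$ and $I_k=[t_{k-1},t_k)$. For a process $x$ put
\[
\cN(x)=\sup_{t<T}|x(t)|^2+\int_0^T\|x\|^2ds,\qquad
\osc(x)=\max_{k}\sup_{s,t\in I_k}|x(t)-x(s)|^2 .
\]
The following lemma on time increments is proved in Section \ref{A2}.

\begin{lemma}\label{incr}
Let $g$ be progressively measurable with $\big[\sup_t\|g(t)\|_\HS^2\big]_p\le C$.

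{\rm(i)} Let $\zeta(t)=\int_{t_{k-1}}^tg\,dW$ for $t\in I_k$. Then $\big[\sup_{t<T}\|\zeta(t)\|^2\big]_p\le CN^{-\beta}$.

{\rm(ii)} Let $x$ be adapted and solve $dx=-F(x)dt+g\,dW$ on each $I_k$. Suppose that $\big[\sup_t\|x(t)\|^2+\int_0^T|Ax|^2ds\big]_p\le C$. Then
\[
[\osc(x)]_2\le CN^{-\beta},\qquad \EE\sum_{k=1}^N\int_{I_k}\|x(s)-x(t_k^-)\|^2ds\le CN^{-1}.
\]
\end{lemma}

By Lemma \ref{mom} and (G2), part (ii) applies to $x=u$.

\section{Euler time schemes}\label{s3}

\subsection{Description of the schemes and first results}

Let $U_0=u_0$. For $k=1,\dots,N$, let $U_k$ be a $V$-valued, $\cF_{t_k}$-measurable solution of
\begin{equation}\label{Euler}
U_k-U_{k-1}+h\big[\nu AU_k+B(U_\ell,U_k)\big]=\int_{I_k}G(U_{k-1})\,dW\quad\text{in }V'.
\end{equation}
Here $\ell=k$ for the {\bf fully implicit scheme} and $\ell=k-1$ for the {\bf semi-implicit scheme}. Such solutions exist \cite{CP}; their uniqueness is not needed. Let $\bar U(s)=U_k$ for $s\in I_k$. The quantity to be estimated is
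\[
\cE_N=\max_{1\le k\le N}|e_k|^2+h\sum_{k=1}^N\|e_k\|^2,\qquad\text{where } e_k=u(t_k)-U_k .
\]

So that the proof also serves for the splitting scheme, we write \eqref{Euler} as
\begin{equation}\label{S}
U_k-U_{k-1}+\int_{I_k}\big[\nu Av+B(w,v)\big]ds=\int_{I_k}G(y)\,dW,
\end{equation}
with $v=U_k$, $w=U_\ell$ and $y=U_{k-1}$ on $I_k$. We shall use only that $(U_k)$ and $y$ are adapted, that \eqref{S} holds, and the following two properties.

\smallskip
\noindent{\bf (S1)} \ $\big[\cN(\bar U)+\cN(w)\big]_p\le C$.

\smallskip
\noindent{\bf (S2)} \ $\EE\int_0^T\|v-\bar U\|^2ds\le CN^{-\beta}$, and there is a random variable $\mu_0$ with $[\mu_0]_2\le CN^{-\beta}$ such that, for all $k$ and $s\in I_k$,
\[
|v(s)-U_k|^2+|w(s)-U_\ell|^2+|y(s)-U_{k-1}|^2\le\mu_0 .
\]

For the Euler schemes (S2) is trivial, with $\mu_0=0$. To check (S1), let $x(t)=U_{k-1}+\int_{t_{k-1}}^tG(U_{k-1})dW$ on $I_k$, and $x(T)=U_N$. Testing \eqref{Euler} with $U_k$ gives $|U_k|^2+\nu h\|U_k\|^2=(x(t_k^-),U_k)$, and hence
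\[
|x(t_k)|^2+2\nu h\|U_k\|^2\le|x(t_k^-)|^2 .
\]
Together with It\^o's formula on each $I_k$, this yields \eqref{en} with $\cH=H$, $g=G(y)$ and $\Phi(t)=2\nu h\sum_{0<t_k\le t}\|U_k\|^2$. Lemma \ref{energy} now gives (S1).

Finally, (S1) and Lemma \ref{mom} imply
\begin{equation}\label{crude}
[\cE_N]_p\le C .
\end{equation}

\subsection{A localized convergence result}

\begin{prop}\label{loc}
Assume \eqref{S}, {\rm(S1)} and {\rm(S2)}. For every $\epsilon\in(0,\frac12]$ there is $\kappa>0$ such that, for all $N\ge2$, the event $\Omega_N=\{Z\le\kappa(\ln N)^{3/2}\}$ satisfies
\[
\EE\big(1_{\Omega_N}\cE_N\big)\le CN^{\epsilon-\beta}\ln N .
\]
\end{prop}

\begin{proof}
Put $X_0=0$ and
\[
X_k=|e_k|^2+\sum_{j=1}^k\Big(\frac12|e_j-e_{j-1}|^2+\nu h\|e_j\|^2\Big).
\]
Then $\cE_N\le C\max_kX_k$ and $|e_{k-1}|^2\le4X_k$. For $s\in I_k$ let
\[
\delta(s)=u(s)-v(s)-e_k=\big(u(s)-u(t_k)\big)-\big(v(s)-U_k\big),
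\]
and let $\mu=\mu_0+\osc(u)$. By (S2) and Lemma \ref{incr},
\begin{equation}\label{small}
[\mu]_2+\EE\int_0^T\|\delta\|^2ds\le CN^{-\beta}.
\end{equation}
By the triangle inequality, on $I_k$ we have
\begin{equation}\label{tri}
|\delta|^2\le2\mu,\qquad|u-w|^2\le3(4X_k+\mu),\qquad|u-y|^2\le3(X_{k-1}+\mu).
\end{equation}

\smallskip
\noindent{\bf Step 1: One time step.}
Subtracting \eqref{S} from the equation for $u$ gives
\begin{equation}\label{err}
e_k-e_{k-1}+\int_{I_k}f\,ds=\xi_k,\qquad \xi_k=\int_{I_k}\big[G(u)-G(y)\big]dW,
\end{equation}
where $f=\nu A(u-v)+B(u-w,u)+B(w,u-v)$. Since $u-v=e_k+\delta$, \eqref{anti} yields
\[
\langle f,e_k\rangle=\nu\|e_k\|^2+\nu(\delta,e_k)_V+b(u-w,u,e_k)-b(w,e_k,\delta).
\]
The second term is at most $\frac\nu6\|e_k\|^2+C\|\delta\|^2$ in absolute value, and the third is bounded by \eqref{key}. For the last one, \eqref{Lady} gives
\[
|b(w,e_k,\delta)|\le\frac\nu6\|e_k\|^2+C|w|\,\|w\|\,|\delta|\,\|\delta\|
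\le\frac\nu6\|e_k\|^2+C\|\delta\|^2+C|w|^2\|w\|^2|\delta|^2 .
\]
Using \eqref{tri}, we obtain $2\int_{I_k}\langle f,e_k\rangle ds\ge\nu h\|e_k\|^2-a_kX_k-r_k$. Here, for some constant $c_0>0$,
\[
a_k=c_0\int_{I_k}|Au|^{\frac43}ds,\qquad
r_k=C\int_{I_k}\Big[\|\delta\|^2+\mu\big(|Au|^{\frac43}+|w|^2\|w\|^2\big)\Big]ds .
\]
By the Cauchy-Schwarz inequality, \eqref{small}, (S1) and Lemma \ref{mom}, and because $p\ge4$,
\begin{equation}\label{res}
\EE\sum_{k=1}^Nr_k\le C\,\EE\int_0^T\|\delta\|^2ds+C[\mu]_2\big[1+Z+\cN(w)^2\big]_2\le CN^{-\beta}.
\end{equation}
Now test \eqref{err} with $2e_k$, and use
\begin{align*}
2(e_k-e_{k-1},e_k)&=|e_k|^2-|e_{k-1}|^2+|e_k-e_{k-1}|^2,\\
2(\xi_k,e_k)&\le\eta_k+\tfrac12|e_k-e_{k-1}|^2,\qquad\text{where }\eta_k=2(\xi_k,e_{k-1})+2|\xi_k|^2 .
\end{align*}
The result is
\begin{equation}\label{step}
(1-a_k)X_k\le X_{k-1}+\eta_k+r_k .
\end{equation}
The right hand side is at least $|e_{k-1}+\xi_k|^2\ge0$, so $1-a_k$ may be replaced by its positive part.

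\smallskip
\noindent{\bf Step 2: Weights and stopping.}
Let $\rho_0=1$, $\rho_k=\prod_{j\le k}(1-a_j)_+\in[0,1]$ and $Y_k=\rho_kX_k$. These sequences are adapted. Multiplying \eqref{step} by $\rho_{k-1}$ gives
\[
Y_k\le Y_{k-1}+\rho_{k-1}\eta_k+r_k .
\]
Fix $\lambda>0$ and let $\tau=\min\{k:Y_k\ge\lambda\}\wedge N$. The variable $\phi=1_{\{\tau\ge k\}}\rho_{k-1}$ is $\cF_{t_{k-1}}$-measurable, so $\EE[\phi\,(\xi_k,e_{k-1})]=0$. The It\^o isometry, (G1) and \eqref{tri} then give
\begin{equation}\label{noise}
\EE(\phi\,\eta_k)=2\,\EE\Big(\phi\int_{I_k}|G(u)-G(y)|_\HS^2ds\Big)\le Ch\big(\EE Y_{(k-1)\wedge\tau}+\EE\mu\big).
\end{equation}
Therefore
\[
\EE Y_{k\wedge\tau}\le(1+Ch)\,\EE Y_{(k-1)\wedge\tau}+Ch\,\EE\mu+\EE r_k .
\]
Iterating from $Y_0=0$ and using \eqref{small} and \eqref{res}, we find
\begin{equation}\label{weak}
\lambda\,\PP\Big(\max_kY_k\ge\lambda\Big)\le\EE Y_\tau\le CN^{-\beta}.
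\end{equation}

\smallskip
\noindent{\bf Step 3: Removing the weights.}
Choose $\kappa$ so that $c_0T^{1/3}\kappa^{2/3}=\epsilon/2$. On $\Omega_N$, the H\"older inequality gives
\[
\sum_{k=1}^Na_k\le c_0T^{\frac13}Z^{\frac23}\le\frac\epsilon2\ln N,\qquad
a_k\le c_0h^{\frac13}Z^{\frac23}\le\frac{\ln N}{4N^{1/3}}\le\frac12 .
\]
Since $1-a\ge e^{-2a}$ for $a\in[0,\frac12]$, we have $\rho_k\ge N^{-\epsilon}$ on $\Omega_N$ for all $k$. Thus \eqref{weak} implies $\PP(1_{\Omega_N}\cE_N>\lambda)\le CN^{\epsilon-\beta}/\lambda$. By \eqref{crude}, this probability is also at most $C/\lambda^2$. Integrating in $\lambda$,
\[
\EE\big(1_{\Omega_N}\cE_N\big)\le\frac1N+CN^{\epsilon-\beta}\int_{1/N}^N\frac{d\lambda}\lambda+C\int_N^\infty\frac{d\lambda}{\lambda^2}\le CN^{\epsilon-\beta}\ln N .\qedhere
\]
\end{proof}

\subsection{Strong speed of convergence of the Euler schemes}\label{speed}

On the complement of $\Omega_N$ we use \eqref{crude} and the H\"older inequality. With Proposition \ref{loc}, this gives
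\begin{equation}\label{total}
\EE\,\cE_N\le CN^{\epsilon-1+\frac1p}\ln N+C\,\PP\big(Z>\kappa(\ln N)^{\frac32}\big)^{1-\frac1p}.
\end{equation}

\smallskip
\noindent{\bf Case 1: Linear growth diffusion coefficient.}
Take $\epsilon=\frac14$. Since $\EE Z^p<\infty$, the probability in \eqref{total} is at most $C(\ln N)^{-3p/2}$. The first term decays like a power of $N$. We have proved the following.

\begin{theorem}\label{T1}
Let $G$ satisfy {\rm(G1)} and {\rm(G2)}, and let $\EE\|u_0\|^{2p}<\infty$ for some $p\ge4$. Then the fully implicit and the semi-implicit schemes satisfy, for all $N\ge2$,
\[
\EE\Big(\max_{1\le k\le N}|u(t_k)-U_k|^2+\frac TN\sum_{k=1}^N\|u(t_k)-U_k\|^2\Big)\le C(\ln N)^{-\frac32(p-1)}.
\]
\end{theorem}

With $2p=2^q$ and $q\ge3$, this contains \cite[Theorem 4.4]{BM}, where the exponent of $1/\ln N$ is $2^{q-1}-1=p-1$.

\smallskip
\noindent{\bf Case 2: Additive or bounded noise.}
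Let $K_1=0$ and let $u_0$ be deterministic, so that $p$ is arbitrary. Given $\gamma<1$, choose $p$ and $\epsilon$ with $\epsilon+\frac1p<1-\gamma$. By Lemma \ref{mom}, the probability in \eqref{total} is at most $C\exp(-\alpha\kappa(\ln N)^{3/2})$. This decays faster than every power of $N$, however small $\alpha\kappa$ may be. Hence we obtain the following.

\begin{theorem}\label{T2}
Let $u_0\in V$ be deterministic, and let $G$ satisfy {\rm(G1)} and {\rm(G2)} with $K_1=0$. Then for all $\nu,T>0$ and every $\gamma<1$, the fully implicit and the semi-implicit schemes satisfy, for all $N\ge2$,
\[
\EE\Big(\max_{1\le k\le N}|u(t_k)-U_k|^2+\frac TN\sum_{k=1}^N\|u(t_k)-U_k\|^2\Big)\le C_\gamma\Big(\frac TN\Big)^{\gamma}.
\]
\end{theorem}

This contains \cite[Theorem 4.6]{BM}, where $L_1=0$ and all the admissible exponents are smaller than $\frac12$. It also gives the time discretization rate of \cite{BM2}, for deterministic initial data, without any smallness condition on the noise.

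\section{Time splitting scheme}\label{s4}

\subsection{Description of the splitting scheme}

Let $U_0=u_0$. Given $U_{k-1}$, solve successively on $I_k$
\[
\frac{dv}{dt}+F(v)=0,\quad v(t_{k-1})=U_{k-1},\qquad\text{and}\qquad dy=G(y)\,dW,\quad y(t_{k-1})=v(t_k^-).
\]
Then put $U_k=y(t_k^-)$, and finally $v(T)=y(T)=U_N$. These processes are well defined, adapted and $V$-valued \cite{BBM}. Let also
\[
z(t)=u_0-\int_0^tF(v)\,ds+\int_0^tG(y)\,dW .
\]
The processes $v,y,z$ are called $u^N,y^N,z^N$ in \cite{BM}. By construction \eqref{S} holds with $w=v$. We check (S1) and (S2), with $\ell=k$.

By \eqref{anti}, $\frac d{dt}\|v\|^2=-2\nu|Av|^2$ on $I_k$. Thus $\|v\|\le\|U_{k-1}\|$ on $I_k$, and
\[
\|y(t_{k-1})\|^2+2\nu\int_{I_k}|Av|^2ds=\|U_{k-1}\|^2 .
\]
Together with It\^o's formula on each $I_k$, this yields \eqref{en} with $\cH=V$, $x=y$ and $g=G(y)$, where $\Phi=2\nu\int_0^{t_k}|Av|^2ds$ on $I_k$ and $\Phi(T)=\Phi(T^-)$. Lemma \ref{energy} gives
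\[
\Big[\sup_{t\le T}\big(\|y(t)\|^2+\|v(t)\|^2\big)+\int_0^T|Av|^2ds\Big]_p\le C,
\]
and (S1) follows.

We may therefore apply Lemma \ref{incr}\,(i) with $g=G(y)$, and Lemma \ref{incr}\,(ii) to $x=v$ with $g=0$. Let $\zeta$ be the process of part (i), and $\zeta^*=\sup_{t<T}\|\zeta(t)\|^2$. For $s\in I_k$,
\[
z(s)=v(s)+\zeta(s),\qquad y(s)=v(t_k^-)+\zeta(s),\qquad U_k=v(t_k^-)+\zeta(t_k^-),
\]
and $U_{k-1}=v(t_{k-1})$. Hence, for $x\in\{v,y,z\}$,
\begin{align*}
|x(s)-U_k|^2+|x(s)-U_{k-1}|^2&\le C\big(\osc(v)+\zeta^*\big),\\
\|x(s)-U_k\|^2&\le2\|v(s)-v(t_k^-)\|^2+8\zeta^* .
\end{align*}
By Lemma \ref{incr}, this proves (S2), and also
\begin{equation}\label{close}
\EE\,\cN(x-\bar U)\le CN^{-\beta}\qquad\text{for }x\in\{v,y,z\}.
\end{equation}

\subsection{Strong speed of convergence of the splitting scheme}

Section \ref{speed} now applies, so $\EE\,\cE_N$ satisfies the bounds of Theorems \ref{T1} and \ref{T2}. Let $\bar u=u(t_k)$ on $I_k$. Then $\cN(\bar U-\bar u)=\cE_N$, and $\EE\,\cN(\bar u-u)\le CN^{-\beta}$ by Lemma \ref{incr}. With \eqref{close}, the triangle inequality gives
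\[
\EE\,\cN(x-u)\le3\,\EE\,\cE_N+CN^{-\beta}\qquad\text{for }x\in\{v,y,z\}.
\]
At the final time, $|x(T)-u(T)|^2=|e_N|^2\le\cE_N$. This proves the following.

\begin{theorem}\label{T3}
Let $G$ satisfy {\rm(G1)} and {\rm(G2)}, and let $\EE\|u_0\|^{2p}<\infty$ for some $p\ge4$. Then for $x\in\{v,y,z\}$ and all $N\ge2$,
\[
\EE\Big(\sup_{t\in[0,T]}|x(t)-u(t)|^2+\int_0^T\|x-u\|^2ds\Big)\le C(\ln N)^{-\frac32(p-1)}.
\]
If $K_1=0$ and $u_0$ is deterministic, the left hand side is at most $C_\gamma N^{-\gamma}$ for every $\gamma<1$.
\end{theorem}

The supremum includes the values at the grid points. Thus Theorem \ref{T3} contains \cite[Theorems 3.6 and 3.9]{BM}, whose rates are $(\ln N)^{-(p-1)/2}$ and $e^{-c\sqrt{\ln N}}$ respectively.

\begin{remark}
{\rm Suppose that $G$ depends on time and satisfies (G1) and (G2) uniformly. Nothing changes for the splitting scheme. For the Euler schemes, use $G(t_{k-1},U_{k-1})$ in \eqref{Euler} and assume, as in \cite{BM}, that $|G(t,u)-G(s,u)|_\HS^2\le C|t-s|^{1/2}(1+|u|^2)$. This adds $ChN^{-1/2}$ to the right hand side of \eqref{noise}, so Proposition \ref{loc} holds with $\frac12$ in place of $\beta$. Theorem \ref{T1} is unchanged, and Theorem \ref{T2} holds for every $\gamma<\frac12$. This covers the time dependent extensions in \cite{BM}.}
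\end{remark}

\section{Appendix}\label{s5}

\subsection{Proof of Lemma \ref{energy}}\label{A1}

Let $\tau_n=\inf\{t:|x(t)|_\cH>n\}\wedge T$ and
\[
S(t)=1+\sup_{s\le t\wedge\tau_n}\big(|x(s)|_\cH^2+\Phi(s)\big).
\]
The integrands in \eqref{en} are bounded before $\tau_n$, so $\EE S(T)^p<\infty$. By \eqref{en} and the Burkholder-Davis-Gundy and H\"older inequalities,
\[
\EE S(t)^p\le C+C\,\EE\Big(\int_0^tS\,ds\Big)^p+C\,\EE\Big(\int_0^tS^2ds\Big)^{\frac p2}\le C+C\int_0^t\EE S(s)^p\,ds .
\]
The Gronwall lemma bounds $\EE S(T)^p$ independently of $n$. Almost surely $\tau_n=T$ for large $n$, and monotone convergence concludes the proof. \qed

\subsection{Proof of Lemma \ref{incr}}\label{A2}

(i) Bound the maximum over $k$ by the sum, and apply the Burkholder-Davis-Gundy inequality on each $I_k$. This gives $\EE\sup_t\|\zeta(t)\|^{2p}\le CNh^p\le CN^{1-p}$.

(ii) Let $J=\int_0^T|F(x)|^2ds$. Since $J\le C(1+\sup_t\|x\|^2)\int_0^T|Ax|^2ds$ and $p\ge4$, we have $[J]_2\le C$. The equation for $x$ gives $\osc(x)\le2hJ+8\sup_t|\zeta(t)|^2$, and the first estimate follows from (i).

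For almost every $s\in I_k$ we have $\EE|Ax(s)|^2<\infty$. Fix such an $s$, and apply \eqref{Ito} to $r\mapsto x(r)-x(s)$ on $[s,t_k)$. The stochastic integral has mean zero by the moment assumptions, and $(F(x),Ax)\ge0$ by \eqref{anti}. Therefore
\begin{align*}
\EE\|x(t_k^-)-x(s)\|^2&\le\EE\int_s^{t_k}\Big[2\big(F(x(r)),Ax(s)\big)+\|g(r)\|_\HS^2\Big]dr\\
&\le h\,\EE|Ax(s)|^2+\EE\int_{I_k}\big(|F(x)|^2+\|g\|_\HS^2\big)dr .
\end{align*}
Integrate over $s\in I_k$ and sum over $k$. The total is at most
\[
h\,\EE\int_0^T\big(|Ax|^2+|F(x)|^2+\|g\|_\HS^2\big)dr\le CN^{-1},
\]
which is the second estimate. \qed

\end{document}
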